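\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\eop}{$\blacksquare$\vskip 0.3cm}

\begin{document}

\title{Stochastic heat equations with logarithmic nonlinearity\\ and noise of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the equation $du=(\Delta u+u\log|u|)dt+\sigma(u)dB_t$ on a bounded domain $D\subset\R^d$ has a unique global solution for every initial value in $L^1(D)$. The coefficient $\sigma$ only has to satisfy the Yamada--Watanabe condition locally, and its growth is unrestricted. For initial values in $L^2(D)$, the solution belongs to the usual variational class if $\sigma(x)=O(|x|^{1+2/d})$, and we show that this rate is optimal. The main tool is a rearrangement estimate for the supremum norm.
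\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
\begin{cases}
du(t,x)=\Delta u(t,x)dt+u(t,x)\log|u(t,x)|dt+\sigma(u(t,x))dB_t, & t>0,\ x\in D,\\
u(t,x)=0, & t>0,\ x\in\partial D,\\
u(0,x)=u_0(x), & x\in D,
\end{cases}
\end{equation}
on a bounded domain $D\subset\R^d$, $d\ge1$. Here $\sigma:\R\to\R$ is continuous, and $B$ is a real Brownian motion on a filtered probability space $(\Omega,\F,\F_t,P)$ satisfying the usual conditions. We ask how fast $\sigma$ may grow when $u_0$ is unbounded.

\vskip 0.3cm
The term $u\log|u|$ originates in nonlinear wave mechanics \cite{BM}; for the deterministic heat equation with this term, see \cite{CLL,AC}. Shang and Zhang \cite{SZ} proved that (\ref{eq}) has a unique global variational solution for each $u_0\in L^2(D)$, provided that
\begin{equation}\label{SZ}
|\sigma(x)-\sigma(y)|\le C|x-y|\Big(1+\big(\log_+(|x|\vee|y|)\big)^{1/2}\Big),
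\end{equation}
where $\log_+r=\log(1\vee r)$. They obtained finite moments when $\sigma$ also has sublinear growth. Large deviations were then studied in \cite{PSZ}.

\vskip 0.3cm
Two later works allow faster growth. The critical variational theory of Agresti and Veraar \cite{AV} gives local solutions for $L^2$ data when the Lipschitz constant of $\sigma$ grows like $|x|^{2/d}$. Their global results require a coercivity condition, which fails for the drift $u\log|u|$. Chen and Zhang \cite{CZ} recently obtained global solutions with no upper bound on the growth of $\sigma$, for locally Lipschitz coefficients satisfying a Lyapunov condition and for $u_0\in C_c(D)$. They place the solution between two reflected scalar diffusions, which requires $u_0$ to be bounded. Space-time white noise behaves differently. In that case, noise growing like a power above $3/2$ can itself cause blow-up \cite{M,S}, and the logarithmic drift is treated in \cite{DKZ,SWZ,AGV}.

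\vskip 0.3cm
We prove three results.
\begin{itemize}
\item If $\sigma$ satisfies the Yamada--Watanabe condition locally, for instance if it is locally $\frac12$-H\"older, then (\ref{eq}) has a unique global solution for every $u_0\in L^1(D)$, and this solution is bounded at all positive times (Theorem \ref{main}). No growth condition is imposed.
\item The solution lies in the class used in \cite{SZ} for every $u_0\in L^2(D)$ if $\sigma(x)=O(|x|^{1+2/d})$ (Theorem \ref{suff}). Conversely, existence in that class for all $u_0\in L^2(D)$, even locally in time, forces the same bound on the average of $|\sigma|$ over $[-R,R]$ (Theorem \ref{nec}). The two conditions coincide when $|\sigma|$ is monotone near $\pm\infty$. For coefficients with tall, thin spikes a gap remains between them, which we do not close.
\item The moment estimate of \cite{SZ} holds whenever $\sigma(x)=o(|x|(\log|x|)^{1/2})$ (Theorem \ref{mom}).
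\end{itemize}

The first result rests on the following observation. The noise alone moves all the values of $u$ by one increasing random map. It therefore commutes with decreasing rearrangement, and Gaussian averages of the rearranged solution evolve like martingales, whatever the size of $\sigma$. The heat flow acts on the same averages through the Riesz inequality. Alternating the two flows bounds $\|u(t)\|_{L^\infty}$ in terms of $\|u_0\|_{L^1}$.

Several ingredients are classical. Symmetrization for deterministic parabolic equations is due to Bandle \cite{Ba} (see also \cite{ALT}), and its combination with a product formula appears in \cite{BLL}. Our $L^1$ estimates use the functions of Yamada and Watanabe \cite{YW}; see \cite{K} for reaction-diffusion equations with H\"older noise. Solutions that are regular for $t>0$ and only continuous in a Lebesgue space at $t=0$ are standard in the deterministic theory \cite{BC}, as is the use of concentrated bumps to prove non-existence \cite{LRSV}.

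\vskip 0.3cm
Section 2 fixes the notions of solution and the hypotheses. Section 3 compares two solutions in $L^1(D)$. In Section 4 we prove the supremum estimate for approximating equations. Section 5 treats initial values in $L^1(D)$, and Section 6 treats the variational class. Two auxiliary lemmas are proved in the Appendix.

\section{Preliminaries and hypotheses}

Let $H=L^2(D)$, with norm $\|\cdot\|$, and let $V=H^1_0(D)$, with norm $\|v\|_V=\|\nabla v\|$. We write $(v,w)=\int_Dvw\,dx$, $\|\cdot\|_p$ for the norm of $L^p(D)$, and $m$ for Lebesgue measure. Put
\[
b(r)=r\log|r|,\qquad q=2+\frac4d,\qquad \X_{[s,T]}=C([s,T];H)\cap L^2([s,T];V),
\]
with $b(0)=0$. The Gagliardo--Nirenberg inequality reads
\begin{equation}\label{GN}
\|v\|_q^q\le C_d\|v\|^{4/d}\|v\|_V^2,\qquad v\in V.
\end{equation}
Since $b(r)^2\le C(1+|r|^q)$, it follows that $b(u)\in L^2([0,T];H)$ whenever $u\in\X_{[0,T]}$. The Dirichlet heat semigroup $S(t)$ is sub-Markovian and contractive on $L^1(D)$. It satisfies $0\le S(t)w\le p_t*w$ for $w\ge0$, where $p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$.

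We use the following facts about the linear equation; see \cite{DZ,PR}, and \cite{DMS} for (\ref{ito}). They are usually stated for square integrable data and extend by stopping.
\begin{itemize}
\item[{\bf (L)}] Let $z_0$ be $\F_0$-measurable with values in $H$, and let $f,g$ be progressively measurable with paths in $L^2([0,T];H)$. Then $dz=(\Delta z+f)dt+g\,dB_t$, $z(0)=z_0$, has a unique solution with paths in $\X_{[0,T]}$, given by the variation of constants formula. The map $(z_0,f,g)\mapsto z$ is continuous for convergence in probability in these spaces. If $\psi\in C^2(\R)$, $\psi'(0)=0$ and $\psi''$ is bounded, then
\begin{equation}\label{ito}
d\int_D\psi(z)dx=\int_D\Big(-\psi''(z)|\nabla z|^2+\psi'(z)f+\frac12\psi''(z)g^2\Big)dx\,dt+(\psi'(z),g)dB_t .
\end{equation}
\end{itemize}

Initial values are $\F_0$-measurable and may be random, except in Section 6. We write $P_0$ and $E_0$ for conditional probability and expectation given $\F_0$.

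\begin{definition}\label{d2}
An adapted process $u$ is an \emph{$L^2$-solution} of (\ref{eq}) if, almost surely, $u\in\X_{[0,T]}$ and $\sigma(u)\in L^2([0,T];H)$ for all $T$, and
\[
u(t)=u_0+\int_0^t\big(\Delta u(s)+b(u(s))\big)ds+\int_0^t\sigma(u(s))dB_s\quad\text{in }V^*,\quad t\ge0 .
\]
It is a \emph{local $L^2$-solution} if these requirements hold up to an a.s.\ positive stopping time.
\end{definition}

\begin{remark}\rm
This is the notion of \cite{SZ}, where the condition on $\sigma(u)$ follows from (\ref{SZ}) and (\ref{GN}). In general that condition is automatic once the stochastic integral exists in $V^*$. Indeed, let $\Pi_n$ be the projection onto the first $n$ Dirichlet eigenfunctions, and let $\tau$ be the first time that $\|u(t)\|^2+\int_0^t(\|u\|_V^2+\|b(u)\|^2)ds$ reaches a given level. It\^o's formula for $\|\Pi_nu\|^2$ bounds $E\int_0^{T\wedge\tau}\|\Pi_n\sigma(u)\|^2ds$ uniformly in $n$.
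\end{remark}

\begin{definition}\label{d1}
An adapted process $u$ with continuous paths in $L^1(D)$ and $u(0)=u_0$ is an \emph{$L^1$-solution} of (\ref{eq}) if, for every $\delta>0$, the process $u(\delta+\cdot)$ is an $L^2$-solution with initial value $u(\delta)$, Brownian motion $B_{\delta+\cdot}-B_\delta$ and filtration $\F_{\delta+\cdot}$.
\end{definition}

Every $L^2$-solution is an $L^1$-solution. Neither definition assumes boundedness. We call $u$ \emph{locally bounded} if $\sup_{t\le T}\|u(t)\|_\infty<\infty$ a.s.\ for all $T$, and we set
\[
[u]_T=\sup_{0<t\le T}t^d\|u(t)\|_\infty .
\]
The norm $\|\cdot\|_\infty$ is lower semicontinuous on $L^1(D)$. Hence, for an adapted $u$ that is continuous in $L^1(D)$, the first time $\|u(t)\|_\infty$ strictly exceeds a continuous curve is a stopping time.

\vskip 0.3cm
Our basic hypothesis is purely local.
\begin{itemize}
\item[{\bf (H.1)}] For each $R>0$ there is a continuous increasing function $\rho_R$ on $[0,\infty)$, with $\rho_R(0)=0$ and $\int_0^1\rho_R(r)^{-2}dr=\infty$, such that
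\[
|\sigma(x)-\sigma(y)|\le\rho_R(|x-y|)\qquad\text{for }|x|,|y|\le R.
\]
\end{itemize}
Two growth conditions appear in Section 6 only.
\begin{itemize}
\item[{\bf (H.2)}] There is a constant $C$ such that $|\sigma(x)|\le C(1+|x|^{1+2/d})$ for all $x$.
\item[{\bf (H.3)}] $\sigma(x)=o\big(|x|(\log|x|)^{1/2}\big)$ as $|x|\to\infty$.
\end{itemize}
Condition (\ref{SZ}) implies (H.1) and (H.2). The functions $e^{x^2}$ and $|x|^\alpha$, $\alpha\ge\frac12$, satisfy (H.1).

Under (H.1), for $R>0$ and $\varepsilon\in(0,1)$ there is an even convex function $\psi=\psi_{\varepsilon,R}\in C^2(\R)$ with
\begin{equation}\label{yw}
|r|-\varepsilon\le\psi(r)\le|r|,\quad|\psi'|\le1,\quad\operatorname{supp}\psi''\subset[-\varepsilon,\varepsilon],\quad\psi''(r)\rho_R(|r|)^2\le\varepsilon .
\end{equation}
To obtain it, take $\psi(0)=\psi'(0)=0$, and on $(0,\infty)$ let $\psi''\le\varepsilon\rho_R^{-2}$ be a continuous probability density with compact support in $(0,\varepsilon)$.

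\section{Stability of solutions in $L^1$}

Hypothesis (H.1) is assumed throughout this section. We begin with a one-sided bound for the drift.

\begin{lemma}\label{drift}
Let $\psi$ be as in (\ref{yw}), $\Lambda\ge e$, $|y|\le\Lambda$ and $x\in\R$. Then
\[
\psi'(x-y)\big(b(x)-b(y)\big)\le(1+\log\Lambda)|x-y|+\frac{2\log\Lambda}{\Lambda}\,x^2\mathbf 1_{\{|x|>\Lambda\}} .
\]
\end{lemma}
\pf The function $b$ is locally absolutely continuous with $b'(r)=1+\log|r|$, and $\psi'(x-y)$ has the sign of $x-y$. So the left side is at most $(1+\log(\Lambda\vee|x|))|x-y|$. If $|x|>\Lambda$, then $|x-y|\log|x|\le2|x|\log|x|\le2x^2\Lambda^{-1}\log\Lambda$, because $r^{-1}\log r$ decreases on $[e,\infty)$. \eop

Only one of the two solutions in the next lemma has to be bounded.

\begin{lemma}\label{L1}
Let $u,v$ be $L^2$-solutions with $v$ locally bounded. Let $K\ge1$, $L\ge e$ and $\Lambda(t)=L\vee Kt^{-d}$. Let $\tau\le T$ be a stopping time such that $\|v(t)\|_\infty\le Kt^{-d}$ for $0<t<\tau$. Then
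\[
E_0\|u(\tau)-v(\tau)\|_1\le C_{K,T}L^T\big(\|u(0)-v(0)\|_1+E_0\mathcal R\big),
\]
where
\[
\mathcal R=\frac{2\log L}{L}\int_0^\tau\int_{\{|u(t)|>\Lambda(t)\}}u(t,x)^2dx\,dt .
\]
\end{lemma}
\pf Put $w=u-v$, $c(t)=1+\log\Lambda(t)$ and $Z(t)=\exp(-\int_0^tc\,ds)$. Note that $Z(T)^{-1}\le C_{K,T}L^T$. Define
\[
\tau_j=\tau\wedge\inf\{t:\|v(t)\|_\infty>j\}\wedge\inf\Big\{t:\int_0^t\|\sigma(u)-\sigma(v)\|^2ds\ge j\Big\},
\]
and take $\psi=\psi_{\varepsilon,j+1}$. Before $\tau_j$, at every point where $\psi''(w)\ne0$ we have $|u|,|v|\le j+1$. Therefore $\psi''(w)(\sigma(u)-\sigma(v))^2\le\varepsilon$.

Apply (\ref{ito}) and the product rule to $Z(t)\int_D\psi(w(t))dx$, and discard the gradient term. Lemma \ref{drift} and the bound $|w|\le\psi(w)+\varepsilon$ give
\begin{align*}
Z(\tau_j)\int_D\psi(w(\tau_j))dx\le{}&\|w(0)\|_1+\mathcal R+\varepsilon\,m(D)\int_0^T\Big(c(t)+\frac12\Big)dt\\
&+\int_0^{\tau_j}Z\,\big(\psi'(w),\sigma(u)-\sigma(v)\big)dB_t .
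\end{align*}
The stochastic integral has bounded quadratic variation. Take $E_0$, let $\varepsilon\to0$, and then let $j\to\infty$. Since $\tau_j=\tau$ for large $j$ almost surely, Fatou's lemma gives the result. \eop

\begin{lemma}\label{stab}
If $u,v$ are locally bounded $L^2$-solutions, $K\ge1$ and $\eta>0$, then
\[
P_0\Big(\sup_{t\le T}\|u(t)-v(t)\|_1>\eta\Big)\le P_0([u]_T>K)+P_0([v]_T>K)+\frac{C_{K,T}}{\eta}\|u(0)-v(0)\|_1 .
\]
\end{lemma}
\pf Let $\tau$ be the minimum of $T$, the first time that $\|u(t)\|_\infty\vee\|v(t)\|_\infty>Kt^{-d}$, and the first time that $\|u(t)-v(t)\|_1\ge\eta$. Apply Lemma \ref{L1} with $L=e$; here $\mathcal R=0$. If $[u]_T\vee[v]_T\le K$ and the supremum exceeds $\eta$, then $\|u(\tau)-v(\tau)\|_1\ge\eta$. Markov's inequality finishes the proof. \eop

\section{Approximating solutions}

In this section $\|u_0\|_\infty\le M$ for a constant $M$. Set
\[
\ell_n(r)=(-n)\vee(n\wedge\log|r|),\qquad b_n(r)=r\ell_n(r),\qquad\kappa=\sup_{|r|\le1}|\sigma(r)| .
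\]
Let $\sigma_n$ interpolate $\sigma$ linearly between the points of $n^{-1}\mathbb Z\cap[-n,n]$ and be constant on each half-line outside $[-n,n]$. Then $b_n$ and $\sigma_n$ are Lipschitz, they converge locally uniformly to $b$ and $\sigma$, and $|\sigma_n|\le\kappa$ on $[-1,1]$. By the standard Lipschitz theory \cite{PR}, the equation
\[
du_n=(\Delta u_n+b_n(u_n))dt+\sigma_n(u_n)dB_t,\qquad u_n(0)=u_0,
\]
has a unique solution with paths in $\X_{[0,T]}$, and $E\sup_{t\le T}\|u_n(t)\|^2<\infty$. We shall estimate $u_n$ using no information about $\sigma$ other than $\kappa$.

Let $D^\#$ be the ball centered at $0$ with the same volume as $D$. For a measurable $v:D\to\R$, let $v^\#$ be the radially nonincreasing function on $D^\#$ with the same distribution as $v$. If $F$ is continuous and nondecreasing, then
\begin{equation}\label{comm}
(F(v))^\#=F(v^\#)\quad\text{a.e.}
\end{equation}
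For $0\le w\in L^1(D)$ define
\[
N_a(w)=\int_{D^\#}p_a(y)w^\#(y)dy\quad(a>0),\qquad N_0(w)=\|w\|_\infty .
\]
The properties of $N_a$ that we need are collected in Lemma \ref{A1}.

Fix a convex $\phi\in C^2(\R)$ with $\phi=0$ on $(-\infty,0]$, $\phi'=1$ on $[1,\infty)$ and $\phi''\le2$. Then
\begin{equation}\label{phi}
0\le\phi(r)\le r^+,\qquad 1\vee r\le1+\phi(r),\qquad r\phi'(r)\le1+\phi(r).
\end{equation}
Finally, set
\[
J_a(v)=1+N_a(\phi(v)),\qquad\gamma(t)=n\wedge\log_+\|u_n(t)\|_\infty,\qquad Z(t)=\exp\Big(-\int_0^t\gamma(s)ds\Big).
\]
The next lemma is the central estimate of the paper.

\begin{lemma}\label{key}
For $0\le s<t$ and either choice of sign,
\[
E\big[Z(t)J_0(\pm u_n(t))\,\big|\,\F_s\big]\le Z(s)J_{t-s}(\pm u_n(s))+\kappa^2(t-s).
\]
\end{lemma}
\pf The process $-u_n$ solves the same equation with $-\sigma_n(-\,\cdot)$ in place of $\sigma_n$, so it is enough to treat the sign $+$. Put
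\[
f(\theta,r)=r\big(\ell_n(r)\wedge\gamma(\theta)\big).
\]
This function is progressively measurable and $(n+1)$-Lipschitz in $r$. It satisfies $f(\theta,r)\le\gamma(\theta)r$ for $r\ge0$. Moreover, $f(\theta,u_n(\theta))=b_n(u_n(\theta))$, because $\ell_n(r)\le n\wedge\log_+|r|$.

Let $h=(t-s)/l$ and $t_k=s+kh$ for $0\le k\le l$. Let $X^k_\theta(r)$, $\theta\ge t_k$, solve the scalar equation
\begin{equation}\label{sde}
dX_\theta=f(\theta,X_\theta)d\theta+\sigma_n(X_\theta)dB_\theta,\qquad X_{t_k}=r .
\end{equation}
By Kolmogorov's criterion we may take $X^k$ continuous in $(\theta,r)$. The difference of two solutions solves a linear equation with bounded coefficients and so keeps its sign. Hence the random map $F_k=X^k_{t_{k+1}}$ is continuous and nondecreasing. Define
\begin{equation}\label{split}
v_0=u_n(s),\qquad v_{k+1}=S(h)\big[F_k(v_k)\big].
\end{equation}
By Lemma \ref{A2}, $v_l\to u_n(t)$ in $L^2(\Omega;H)$ as $l\to\infty$.

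\emph{The noise step.} Let $X$ solve (\ref{sde}) with a square integrable $\F_{t_k}$-measurable initial value $\zeta$, so that $X_{t_{k+1}}=F_k(\zeta)$. By It\^o's formula, the drift of $Z(1+\phi(X))$ is
\[
Z\Big(\phi'(X)f(\theta,X)-\gamma\,(1+\phi(X))+\frac12\phi''(X)\sigma_n(X)^2\Big).
\]
This is at most $\kappa^2$, by (\ref{phi}) and because $\phi''$ vanishes outside $[0,1]$. Therefore
\begin{equation}\label{one}
E\big[Z(t_{k+1})\big(1+\phi(F_k(\zeta))\big)\,\big|\,\F_{t_k}\big]\le Z(t_k)(1+\phi(\zeta))+\kappa^2h .
\end{equation}
Let $a>0$ and $\mu_a=\int_{D^\#}p_a\,dy\le1$. By (\ref{comm}),
\[
J_a(F_k(v_k))=1-\mu_a+\int_{D^\#}p_a(y)\big(1+\phi(F_k(v_k^\#(y)))\big)dy .
\]
Apply (\ref{one}) with $\zeta=v_k^\#(y)$ and integrate in $y$. As $Z$ is nonincreasing, we get
\begin{equation}\label{noise}
E\big[Z(t_{k+1})J_a(F_k(v_k))\,\big|\,\F_{t_k}\big]\le Z(t_k)J_a(v_k)+\kappa^2h .
\end{equation}

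\emph{The heat step.} Since $\phi$ is convex with $\phi(0)=0$ and $S(h)$ is sub-Markovian, Jensen's inequality gives $\phi(S(h)w)\le S(h)\phi(w)$. By Lemma \ref{A1},
\begin{equation}\label{heat}
J_a(v_{k+1})\le J_{a+h}(F_k(v_k)).
\end{equation}

Combine (\ref{heat}) with (\ref{noise}), the latter at the parameter $a+h$, and iterate. This gives
\[
E\big[Z(t)J_a(v_l)\,\big|\,\F_s\big]\le Z(s)J_{a+t-s}(u_n(s))+\kappa^2(t-s).
\]
For $a>0$ the functional $J_a$ is Lipschitz on $L^1(D)$, so we may let $l\to\infty$. We then let $a\to0$, using Lemma \ref{A1}(ii) and Fatou's lemma. \eop

It remains to remove the weight $Z$.

\begin{lemma}\label{bounds}
There is a constant $C$, depending only on $d$, $T$ and $\kappa$, such that $u=u_n$ satisfies, for all $\lambda>0$ and $0<t\le T$,
\begin{align}
P\Big(\sup_{s\le T}\|u(s)\|_\infty>\lambda\Big)&\le C(1+M)\lambda^{-e^{-T}},\label{ba}\\
P_0([u]_T>\lambda)&\le C(1+\|u_0\|_1)\lambda^{-e^{-T}},\label{bb}\\
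E_0\Big[\|u(t)\|_\infty^{\,e^{-t}}\Big]&\le C(1+\|u_0\|_1)\,t^{-d/2}.\label{bc}
\end{align}
\end{lemma}
\pf Set
\[
\xi(t)=Z(t)\big(1\vee\|u_n(t)\|_\infty\big),\qquad Y(t)=Z(t)\big(J_0(u_n(t))+J_0(-u_n(t))\big)+2\kappa^2(T-t).
\]
Then $\xi\le Y$ by (\ref{phi}), and $Y(0)\le2+2M+2\kappa^2T$. By Lemma \ref{key} and $J_a\le J_0$, the process $Y$ is a nonnegative supermartingale on $[0,T]$. Lemma \ref{key} with $s=0$ and Lemma \ref{A1}(i) also give
\[
E_0Y(t)\le2+2\kappa^2T+(4\pi t)^{-d/2}\|u_0\|_1\le\Gamma(t):=C(1+\|u_0\|_1)(T/t)^{d/2}.
\]
Since $\xi$ is lower semicontinuous, its supremum over an interval can be taken over a countable dense subset. Doob's inequality therefore yields
\begin{equation}\label{doob}
P_0\Big(\sup_{[s,T]}\xi>\lambda\Big)\le\lambda^{-1}E_0Y(s),\qquad0\le s<T .
\end{equation}
In particular $\xi$ is a.s.\ bounded on $[0,T]$. Also $\xi\ge e^{-nT}$.

Let $A(t)=\int_0^t\gamma\,ds$. Then $A'\le\log_+\|u_n\|_\infty=\log\xi+A$, so $A(t)\le\int_0^te^{t-s}\log\xi(s)ds$. Hence
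\begin{equation}\label{gr}
\log_+\|u_n(t)\|_\infty\le\log\xi(t)+\int_0^te^{t-s}\log\xi(s)ds .
\end{equation}
The right side is at most $e^T\log_+\sup_{[0,T]}\xi$. Together with (\ref{doob}) for $s=0$, this proves (\ref{ba}).

Next let $\Xi=1\vee\sup_{0<t\le T}(t/T)^d\xi(t)$. Splitting $(0,T]$ into the intervals $[2^{-j}T,2^{1-j}T]$ and using (\ref{doob}), we find for $\lambda\ge1$
\[
P_0(\Xi>\lambda)\le\lambda^{-1}\sum_{j\ge1}2^{(1-j)d}\,\Gamma(2^{-j}T)\le C(1+\|u_0\|_1)\lambda^{-1}.
\]
Inserting $\log\xi(s)\le\log\Xi+d\log(T/s)$ into (\ref{gr}) gives $[u_n]_T\le C\,\Xi^{e^T}$. This proves (\ref{bb}).

Finally, $\nu(ds)=e^{-t}\delta_t(ds)+e^{-s}ds$ is a probability measure on $(0,t]$. By (\ref{gr}) and Jensen's inequality,
\[
\|u_n(t)\|_\infty^{\,e^{-t}}\le\exp\Big(\int\log\xi\,d\nu\Big)\le\exp\Big(\int\log\Gamma\,d\nu\Big)\int\frac{\xi}{\Gamma}\,d\nu .
\]
The first factor on the right is at most $C(1+\|u_0\|_1)t^{-d/2}$, and the second has $E_0$-expectation at most $1$. This proves (\ref{bc}). \eop

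\section{Existence and uniqueness: part I}

In this section we assume (H.1) and nothing else.

\subsection{Bounded initial values}

\begin{proposition}\label{bdd}
If $\|u_0\|_\infty\le M$, then (\ref{eq}) has a locally bounded $L^2$-solution satisfying (\ref{ba})--(\ref{bc}).
\end{proposition}
\pf Fix $T$ and $R\ge M\vee e$. Given $n$ and $k$, put $w=u_n-u_k$ and
\begin{gather*}
\tau=T\wedge\inf\{t:\|u_n(t)\|_\infty\vee\|u_k(t)\|_\infty>R\},\\
\delta=\sup_{[-R,R]}\big(|b_n-b|+|b_k-b|+|\sigma_n-\sigma|+|\sigma_k-\sigma|\big).
\end{gather*}
Let $\psi=\psi_{\varepsilon,R}$. Before $\tau$, Lemma \ref{drift} and (\ref{yw}) give
\begin{align*}
\psi'(w)\big(b_n(u_n)-b_k(u_k)\big)&\le(1+\log R)|w|+\delta,\\
\tfrac12\psi''(w)\big(\sigma_n(u_n)-\sigma_k(u_k)\big)^2&\le\varepsilon+\delta^2\sup\psi''.
\end{align*}
By (\ref{ito}) and Gronwall's inequality,
\[
\sup_{t\le T}E\|w(t\wedge\tau)\|_1\le C_{R,T}\big(\varepsilon+\delta+\delta^2\sup\psi''\big).
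\]
Letting $n,k\to\infty$ and then $\varepsilon\to0$, we see that the left side tends to $0$. By (\ref{ba}), $P(\tau<T)\to0$ as $R\to\infty$, uniformly in $n$ and $k$. So $(u_n)$ is Cauchy in probability in $L^1([0,T]\times D)$, and its supremum norms are bounded in probability.

Since $b$ and $\sigma$ are uniformly continuous on bounded sets, it follows that $b_n(u_n)$ and $\sigma_n(u_n)$ are Cauchy in probability in $L^2([0,T];H)$. By (L), $u_n$ converges in probability in $\X_{[0,T]}$ to an adapted process $u$. The bounds (\ref{ba})--(\ref{bc}) pass to $u$ along an a.s.\ convergent subsequence, by lower semicontinuity and Fatou's lemma. In particular $u$ is locally bounded, and the limits of $b_n(u_n)$ and $\sigma_n(u_n)$ are $b(u)$ and $\sigma(u)$. Thus $u$ is an $L^2$-solution. \eop

\subsection{Integrable initial values}

We can now prove the main result.

\begin{theorem}\label{main}
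Assume (H.1). For every $\F_0$-measurable $u_0$ with values in $L^1(D)$, equation (\ref{eq}) has a unique $L^1$-solution $u$. It has the following properties.
\begin{itemize}
\item[(i)] The bounds (\ref{bb}) and (\ref{bc}) hold, with $C$ depending only on $d$, $T$ and $\sup_{[-1,1]}|\sigma|$. In particular, $u$ is a.s.\ bounded on $[\delta,T]\times D$ for all $0<\delta<T$.
\item[(ii)] The map $u_0\mapsto u$, from $L^1(D)$ to $C([0,T];L^1(D))$, is continuous for convergence in probability.
\item[(iii)] The equation holds from time $0$: for every $\varphi\in C_c^\infty(D)$, almost surely for all $t$,
\[
(u(t),\varphi)=(u_0,\varphi)+\int_0^t\big((u,\Delta\varphi)+(b(u),\varphi)\big)ds+\int_0^t(\sigma(u),\varphi)dB_s ,
\]
where the first integral converges absolutely and $\int_0^t(\sigma(u),\varphi)^2ds<\infty$.
\end{itemize}
\end{theorem}
\pf
\emph{Step 1. Construction.} Let $u_0^j=(-j)\vee(u_0\wedge j)$, and let $u^j$ be the corresponding solution from Proposition \ref{bdd}. By Lemma \ref{stab} and (\ref{bb}), any two solutions $u,v$ given by that proposition satisfy
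\begin{equation}\label{cont}
P_0\Big(\sup_{t\le T}\|u(t)-v(t)\|_1>\eta\Big)\le\frac{C(1+\|u(0)\|_1+\|v(0)\|_1)}{K^{e^{-T}}}+\frac{C_{K,T}}{\eta}\|u(0)-v(0)\|_1
\end{equation}
for all $K\ge1$ and $\eta>0$. Hence $u^j$ converges in probability in $C([0,T];L^1(D))$, for every $T$, to an adapted process $\bar u$ with $\bar u(0)=u_0$. The estimates (\ref{bb}), (\ref{bc}) and (\ref{cont}) pass to such limits by Fatou's lemma.

By (\ref{bb}), the supremum norms of $u^j$ and $\bar u$ on $[\delta,T]\times D$ are bounded in probability. So $u^j(\delta)\to\bar u(\delta)$ in $H$, and $b(u^j)\to b(\bar u)$ and $\sigma(u^j)\to\sigma(\bar u)$ in $L^2([\delta,T];H)$, all in probability. By (L), $\bar u$ is an $L^1$-solution. It satisfies (i), and (ii) follows from (\ref{cont}).

\vskip 0.2cm
\emph{Step 2. Every $L^2$-solution $u$ with initial value $u_0$ equals $\bar u$.} Fix $t\le T=\frac12$ and $R>0$. Apply Lemma \ref{L1} with $v=u^j$ and
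\[
\tau=t\wedge\inf\{s:\|u(s)\|>R\}\wedge\inf\{s>0:\|u^j(s)\|_\infty>Ks^{-d}\}.
\]
Then $\mathcal R\le R^2L^{-1}\log L$. With (\ref{bb}) we obtain
\begin{align*}
P_0\big(\|u(t)-u^j(t)\|_1>\eta\big)\le{}&P_0\Big(\sup_{s\le1/2}\|u(s)\|>R\Big)+C(1+\|u_0\|_1)K^{-e^{-1/2}}\\
&+\frac{C_KL^{1/2}}{\eta}\Big(\|u_0-u_0^j\|_1+\frac{R^2\log L}{L}\Big).
\end{align*}
Let $j\to\infty$, then $L\to\infty$, and finally $K,R\to\infty$. This shows that $u=\bar u$ on $[0,\frac12]$.

In particular, two $L^2$-solutions with the same initial value agree on $[0,\frac12]$. Since random initial values are allowed, we may restart at the times $\frac12,1,\dots$, so they agree at all times. Applying this to $u(\frac12+\cdot)$ and $\bar u(\frac12+\cdot)$ gives $u=\bar u$.

\vskip 0.2cm
\emph{Step 3. Uniqueness.} Let $u,v$ be $L^1$-solutions with initial value $u_0$, and let $\delta>0$. By Step 2, $u(\delta+\cdot)$ and $v(\delta+\cdot)$ are the processes that Step 1 constructs from $u(\delta)$ and $v(\delta)$ with the shifted noise. So (\ref{cont}) applies, and $P(\sup_{\delta\le t\le T}\|u(t)-v(t)\|_1>\eta)$ is at most
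\[
E\Big[1\wedge\Big(\frac{C(1+\|u(\delta)\|_1+\|v(\delta)\|_1)}{K^{e^{-T}}}+\frac{C_{K,T}}{\eta}\|u(\delta)-v(\delta)\|_1\Big)\Big].
\]
Both $u(\delta)$ and $v(\delta)$ tend to $u_0$ in $L^1(D)$. Letting $\delta\to0$ and then $K\to\infty$ gives $u=v$.

\vskip 0.2cm
\emph{Step 4. Proof of (iii).} The bound
\[
\|b(u(t))\|_1\le m(D)+\|u(t)\|_1\log_+\big([u]_T\,t^{-d}\big)
\]
shows that the drift is integrable on $[0,T]$. The equation from time $\delta$ then shows that the continuous local martingales $I_\delta(t)=\int_\delta^{t\vee\delta}(\sigma(u),\varphi)dB_s$ are a.s.\ bounded, uniformly in $\delta$ and $t\le T$. Stopping $I_\delta$ when $|I_\delta|$ reaches $R$, we get
\[
P\Big(\int_\delta^T(\sigma(u),\varphi)^2ds>\lambda\Big)\le\frac{R^2}{\lambda}+P\Big(\sup_{t\le T}|I_\delta(t)|\ge R\Big).
\]
Let $\delta\to0$, $\lambda\to\infty$ and $R\to\infty$, in this order. Then $\int_0^T(\sigma(u),\varphi)^2ds<\infty$ a.s., and we may let $\delta\to0$ in the equation. \eop

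\section{Existence and uniqueness: part II}

From now on $u_0\in H$ is deterministic. Under (H.1), Theorem \ref{main} shows that there is at most one $L^2$-solution. We now ask when there is one.

\subsection{Existence up to critical growth}

\begin{theorem}\label{suff}
Assume (H.1) and (H.2). Then (\ref{eq}) has a unique $L^2$-solution for every $u_0\in H$.
\end{theorem}
\pf Let $u$ be the $L^1$-solution, and let $u^j$ be its approximations from Step 1 above. We first show that
\begin{equation}\label{Lq}
\int_0^T\|u(t)\|_q^q\,dt<\infty\quad\text{a.s.}
\end{equation}
Choose $\Theta\in C^2(\R)$ with $\Theta=0$ on $(-\infty,0]$, $0\le\Theta''\le2$, and $\Theta''=2$ on $[1,\infty)$. For $L\ge1$ put $\Phi(r)=\Theta(|r|-L)$ and $z=(|u^j|-L-1)^+$. Then
\[
\|z\|^2\le\int_D\Phi(u^j)dx\le\|(|u^j|-L)^+\|^2,\qquad\int_D\Phi''(u^j)|\nabla u^j|^2dx\ge2\|z\|_V^2 .
\]
By (H.2), $\Phi'(r)b(r)+\frac12\Phi''(r)\sigma(r)^2\le C_1(1+|r|^q)$, with $C_1$ independent of $L$. By (\ref{GN}),
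\begin{equation}\label{zq}
\|u^j\|_q^q\le2^q(L+1)^qm(D)+2^qC_d\|z\|^{4/d}\|z\|_V^2 .
\end{equation}
Fix $\varepsilon>0$ with $2^qC_1C_d\,\varepsilon^{4/d}\le1$; this choice does not depend on $L$. Let $\tau_j$ be the first time that $\int_D\Phi(u^j)dx\ge\varepsilon^2$. Formula (\ref{ito}), localization and Fatou's lemma give
\[
E\int_D\Phi(u^j(t\wedge\tau_j))dx+E\int_0^{t\wedge\tau_j}\|z\|_V^2ds\le\|(|u_0|-L)^+\|^2+C_Lt .
\]
Given $\eta>0$, choose $L$ large and then $t>0$ small, so that the right side is at most $\eta\varepsilon^2$. Then $P(\tau_j\le t)\le\eta$. By (\ref{zq}), $E\int_0^{t\wedge\tau_j}\|u^j\|_q^q\,ds\le C'$ with $C'$ independent of $j$. Hence
\[
P\Big(\int_0^t\|u^j\|_q^q\,ds>\lambda\Big)\le\eta+\frac{C'}{\lambda}.
\]
By Fatou's lemma the same bound holds for $u$. Since $u$ is bounded on $[t,T]\times D$, the integral in (\ref{Lq}) is infinite with probability at most $\eta$. This proves (\ref{Lq}).

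By (\ref{Lq}) and (H.2), both $b(u)$ and $\sigma(u)$ lie in $L^2([0,T];H)$. Let $\tilde u$ be the solution given by (L) with $z_0=u_0$, $f=b(u)$ and $g=\sigma(u)$. On $[\delta,T]$ the difference $u-\tilde u$ solves the heat equation, so
\[
\|u(t)-\tilde u(t)\|_1\le\|u(\delta)-\tilde u(\delta)\|_1\to0\qquad\text{as }\delta\to0 .
\]
Thus $u=\tilde u$ is an $L^2$-solution. \eop

\subsection{Non-existence beyond critical growth}

The next theorem needs only the continuity of $\sigma$.

\begin{theorem}\label{nec}
Suppose that
\begin{equation}\label{super}
\limsup_{R\to\infty}R^{-2-2/d}\int_{-R}^R|\sigma(x)|dx=\infty .
\end{equation}
Then there is $u_0\in H$ for which (\ref{eq}) has no local $L^2$-solution on any filtered probability space.
\end{theorem}
\pf Let $\Sigma(R)=\int_0^R|\sigma|\,dx$. Replacing $u$ by $-u$ if necessary, we may assume that $\limsup_{R\to\infty}R^{-2-2/d}\,\Sigma(R)=\infty$. We take for $u_0$ a sum of bumps with $L^2$ norms $1/k$. The divergence of $\sum1/k$ will force infinitely many bumps to survive for some time, and the surviving bumps will cost too much energy.

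\vskip 0.2cm
\emph{Step 1. The initial value.} Fix a smooth $\chi\ge0$ with compact support in the unit ball and $\|\chi\|_{L^2}=1$. Fix disjoint balls in $D$ with centers $x_k$ and radii $s_k$, $k\ge1$. Given $R_k>0$, define $r_k$, $\varphi_k$, $t_k$, $L_k$ and $\beta_k$ by
\begin{gather*}
R_k\,r_k^{d/2}\|\chi\|_{L^1}=\frac1{4k},\qquad\varphi_k(x)=r_k^{-d/2}\chi\Big(\frac{x-x_k}{r_k}\Big),\qquad t_k=\frac{r_k^2}{k^2},\\
L_k=k^2\|\varphi_k\|_\infty,\qquad\beta_k=\|\varphi_k\|_1^2\sup_{|r|\le L_k}\sigma(r)^2 .
\end{gather*}
Choose the $R_k$ inductively, so large that
\begin{equation}\label{choice}
\Sigma(R_k)\ge k^{11}R_k^{2+2/d},\qquad r_k\le s_k\wedge k^{-1},\qquad t_{k+1}<t_k,\qquad t_{k+1}\beta_k\le k^{-4}.
\end{equation}
The $\varphi_k$ are orthonormal, so $u_0=\sum_kk^{-1}\varphi_k$ belongs to $H$. For $v\in H$ with $\sigma(v)\in H$, split $D$ according to whether $|v|\le L_k$, and use $m(|v|>L_k)\le L_k^{-2}\|v\|^2$. This gives
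\begin{equation}\label{vol}
(\sigma(v),\varphi_k)^2\le2\beta_k+2k^{-4}\|v\|^2\|\sigma(v)\|^2 .
\end{equation}

\emph{Step 2. Infinitely many bumps survive.} Suppose that $u$ is an $L^2$-solution up to a stopping time $\tau_0>0$. Let $M=\|u_0\|^2+1$ and
\[
\tau=1\wedge\tau_0\wedge\inf\Big\{t:\|u(t)\|^2+\int_0^t\big(\|u\|_V^2+\|b(u)\|^2+\|\sigma(u)\|^2\big)ds\ge M\Big\}.
\]
Then $\tau>0$ a.s. Below, the constants $c,C>0$ do not depend on $k$ or $t$. Write
\[
a_k(t):=(u(t\wedge\tau),\varphi_k)=k^{-1}+A_k(t)+I_k(t),
\]
where $A_k$ is the drift and $I_k(t)=\int_0^{t\wedge\tau}(\sigma(u),\varphi_k)dB_s$ is a square integrable martingale. We have $|a_k|\le\sqrt M$. For $t\le t_k$,
\[
|A_k(t)|\le\sqrt M\,\|\Delta\varphi_k\|\,t+\sqrt{Mt}\le Ck^{-2}.
\]
By (\ref{choice}) and (\ref{vol}), $E\,I_k(t_{k+1})^2\le Ck^{-4}$. Consequently
\begin{equation}\label{ak}
Ea_k(t)\ge k^{-1}-Ck^{-2}\quad(t\le t_k),\qquad E|a_k(t_{k+1})-k^{-1}|\le Ck^{-2}.
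\end{equation}
On $\{\tau\le t_{k+1}\}$ we have $a_k(\tau)=a_k(t_{k+1})$. So for $t\le t_k$,
\[
E[a_k(t);\tau\le t]\le E[|a_k(\tau)|;\tau\le t_k]\le k^{-1}P(\tau\le t_{k+1})+Ck^{-2}+\sqrt M\,P(t_{k+1}<\tau\le t_k).
\]
Here $P(\tau\le t_{k+1})\to0$. Since $\sum_kP(t_{k+1}<\tau\le t_k)\le1$, we also have
\[
\liminf_{k\to\infty}k\,P(t_{k+1}<\tau\le t_k)=0 .
\]
In view of (\ref{ak}), there are infinitely many $k$ such that
\begin{equation}\label{surv}
E[(u(t),\varphi_k);\,t<\tau]\ge\frac1{2k}\qquad\text{for all }t\le t_k .
\end{equation}

\emph{Step 3. The energy of a surviving bump.} Fix such a $k$ and put $\mu(t)=m(u(t)>R_k)\mathbf 1_{\{t<\tau\}}$. Then $\mu(t)\le MR_k^{-2}$. On $\{t<\tau\}$,
\[
(u(t),\varphi_k)\le R_k\|\varphi_k\|_1+\|\varphi_k\|_\infty\sqrt{M\mu(t)}\le\frac1{4k}+Cr_k^{-d/2}\sqrt{\mu(t)} .
\]
By (\ref{surv}) and Jensen's inequality,
\begin{equation}\label{mu}
E\mu(t)\ge ck^{-2}r_k^d\ge ck^{-4}R_k^{-2},\qquad t\le t_k .
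\end{equation}
For $v\in V$, the function $w=\Sigma(v^+\wedge R_k)$ lies in $V$, and $|\nabla w|\le|\sigma(v)||\nabla v|$. H\"older's inequality and the Sobolev inequality $\|w\|_{d/(d-1)}\le\|\nabla w\|_1$ give
\[
\Sigma(R_k)\,m(v>R_k)\le m(v>R_k)^{1/d}\,\|\sigma(v)\|\,\|v\|_V .
\]
Apply this to $v=u(t)$ for $t<\tau$ and integrate in time. We obtain
\[
\Sigma(R_k)\int_0^{t_k}\mu(t)dt\le CR_k^{-2/d}\int_0^\tau\|\sigma(u)\|\,\|u\|_V\,dt\le CR_k^{-2/d}.
\]
Take expectations, and use (\ref{mu}) together with $t_k=ck^{-2}(kR_k)^{-4/d}\ge ck^{-6}R_k^{-4/d}$. The result is $\Sigma(R_k)\le Ck^{10}R_k^{2+2/d}$ for infinitely many $k$, which contradicts (\ref{choice}). \eop

\begin{corollary}
Assume (H.1), and suppose that $|\sigma|$ is monotone on each of $[R_0,\infty)$ and $(-\infty,-R_0]$ for some $R_0$. Then (\ref{eq}) has an $L^2$-solution for every $u_0\in H$ if and only if (H.2) holds.
\end{corollary}
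\pf Sufficiency is Theorem \ref{suff}. By monotonicity, $|\sigma(\pm R)|\le C+R^{-1}\int_{-2R}^{2R}|\sigma|\,dx$ for $R\ge R_0\vee1$. So the failure of (H.2) implies (\ref{super}). \eop

\begin{remark}\rm
For $\sigma(x)=|x|^\alpha$ with $\alpha\ge\frac12$, there is always a unique $L^1$-solution. It is an $L^2$-solution for all $u_0\in H$ exactly when $\alpha\le1+2/d$. Thus Definition \ref{d1} cannot be replaced by Definition \ref{d2} in Theorem \ref{main}, even for $u_0\in H$.
\end{remark}

\subsection{Moments}

Estimate (\ref{bc}) gives a fractional moment for every $\sigma$ satisfying (H.1). Under (H.3), all moments of the $L^2$ norm are finite. This was shown in \cite{SZ} for $|\sigma(x)|\le C(1+|x|^\theta)$ with $\theta<1$.

\begin{theorem}\label{mom}
Assume (H.1) and (H.3). For all $u_0\in H$, $T>0$ and $p\ge2$, the $L^2$-solution satisfies
\[
E\sup_{t\le T}\|u(t)\|^p+E\int_0^T\|u(t)\|^{p-2}\|u(t)\|_V^2\,dt<\infty .
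\]
\end{theorem}
\pf The solution exists because (H.3) implies (H.2). Let $U=e+\|u\|^2$. The logarithmic Sobolev inequality \cite{G}, in the form used in \cite[Section 2]{SZ}, gives
\[
\int_Du^2\log_+|u|\,dx\le G:=\tfrac14\|u\|_V^2+C_2U\log U,
\]
where $C_2$ depends only on $d$ and $D$. Let $\alpha(t)=p\,e^{3C_2(T-t)}$. By (H.3), $2\alpha(0)\|\sigma(u)\|^2\le G+C$. Since $d\langle U\rangle\le4U\|\sigma(u)\|^2dt$, the drift of $W=U^{\alpha(t)}$ is at most
\[
\alpha'W\log U+\frac{\alpha W}{U}\Big(-2\|u\|_V^2+2G+2\alpha\|\sigma(u)\|^2\Big)\le C'W-\frac WU\|u\|_V^2 .
\]
Here the terms containing $\log U$ cancel, because $\alpha'=-3C_2\alpha$. Hence
\[
e^{-C't}W(t)+\int_0^te^{-C's}\,\frac{W}{U}\,\|u\|_V^2\,ds
\]
is a nonnegative supermartingale on $[0,T]$. As $W\ge U^p$, we get $P(\sup_{t\le T}U^p>\lambda)\le C/\lambda$ and $E\int_0^TU^{p-1}\|u\|_V^2\,dt<\infty$. The claim follows, since $\|u\|^p\le U^{p/2}$ and $\|u\|^{p-2}\le U^{p-1}$. \eop

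\section{Appendix}

We prove the two lemmas used in Section 4. The facts on rearrangements quoted below are in \cite[Chapter 3]{LL}.

\begin{lemma}\label{A1}
Let $w,w'\in L^1(D)$ be nonnegative and let $a,t>0$.
\begin{itemize}
\item[(i)] $N_a$ is monotone, $N_a(w)\le\|w\|_\infty$, and $|N_a(w)-N_a(w')|\le(4\pi a)^{-d/2}\|w-w'\|_1$.
\item[(ii)] $N_a(w)$ is continuous in $a>0$ and tends to $\|w\|_\infty$ as $a\to0$.
\item[(iii)] $N_a(S(t)w)\le N_{a+t}(w)$.
\end{itemize}
\end{lemma}
\pf Rearrangement preserves order and contracts $L^1$ distances, which gives (i). Continuity in (ii) follows from dominated convergence. The limit follows because $p_a$ is an approximate identity and $w^\#(y)\uparrow\|w\|_\infty$ as $|y|\downarrow0$.

For (iii), extend $w$ and $w^\#$ by zero. Let $g=p_t*w$, and let $g^\#$ be its symmetric decreasing rearrangement on $\R^d$. For any ball $A$ centered at $0$ there is a set $A'$ with $m(A')=m(A)$ and $\int_{A'}g=\int_Ag^\#$. The Riesz rearrangement inequality gives
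\[
\int_Ag^\#dx=\iint\mathbf 1_{A'}(x)p_t(x-y)w(y)\,dx\,dy\le\int_Ap_t*w^\#\,dx .
\]
Integrate this over the balls $A=\{p_a>\lambda\}$, $\lambda>0$. Since $S(t)w\le g$, we conclude that
\[
N_a(S(t)w)\le\int p_a\,g^\#dx\le\int p_a\,(p_t*w^\#)\,dx=\int p_{a+t}\,w^\#dx=N_{a+t}(w).
\]
\eop

\begin{lemma}\label{A2}
The scheme (\ref{split}) satisfies $E\|v_l-u_n(t)\|^2\to0$ as $l\to\infty$.
\end{lemma}
\pf Let $v(\theta)=X^k_\theta(v_k)$ for $t_k\le\theta<t_{k+1}$, and let $v(t)=v_l$. Write $\lfloor\theta\rfloor$ for the largest $t_k\le\theta$. For an adapted process $w$ define
\[
\mathcal T_hw(\theta)=S(\lfloor\theta\rfloor-s)u_n(s)+\int_s^\theta S(\lfloor\theta\rfloor-\lfloor\theta'\rfloor)\big[f(\theta',w(\theta'))d\theta'+\sigma_n(w(\theta'))dB_{\theta'}\big].
\]
Induction on $k$ shows that $v=\mathcal T_hv$ and that $E\|v(\theta)\|^2$ is bounded on $[s,t]$. The process $u_n$ satisfies the same identity with all the brackets $\lfloor\cdot\rfloor$ removed. By the strong continuity of $S$, It\^o's isometry and dominated convergence, the function
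\[
e_h(\theta)=E\|\mathcal T_hu_n(\theta)-u_n(\theta)\|^2
\]
tends to $0$ pointwise and boundedly as $h\to0$. Since $f$ and $\sigma_n$ are Lipschitz and $S$ is contractive,
\[
E\|v(\theta)-u_n(\theta)\|^2\le2e_h(\theta)+C_n\int_s^\theta E\|v(\theta')-u_n(\theta')\|^2d\theta' .
\]
Gronwall's inequality gives $E\|v_l-u_n(t)\|^2\le2e_h(t)+C\int_s^te_h(\theta)d\theta$, which tends to $0$. \eop

\begin{thebibliography}{99}
\bibitem{AGV} A. Agresti, F. Germ and M. Veraar, An optimal local theory for reaction-diffusion equations driven by non-trace-class noise, arXiv:2606.07417.
\bibitem{AV} A. Agresti and M. Veraar, The critical variational setting for stochastic evolution equations, Probab. Theory Related Fields 188 (2024), 957--1015.
\bibitem{AC} M. Alfaro and R. Carles, Superexponential growth or decay in the heat equation with a logarithmic nonlinearity, Dyn. Partial Differ. Equ. 14 (2017), 343--358.
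\bibitem{ALT} A. Alvino, P.-L. Lions and G. Trombetti, Comparison results for elliptic and parabolic equations via Schwarz symmetrization, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990), 37--65.
\bibitem{Ba} C. Bandle, On symmetrizations in parabolic equations, J. Analyse Math. 30 (1976), 98--112.
\bibitem{BM} I. Bia{\l}ynicki-Birula and J. Mycielski, Nonlinear wave mechanics, Ann. Physics 100 (1976), 62--93.
\bibitem{BLL} H. J. Brascamp, E. H. Lieb and J. M. Luttinger, A general rearrangement inequality for multiple integrals, J. Funct. Anal. 17 (1974), 227--237.
\bibitem{BC} H. Brezis and T. Cazenave, A nonlinear heat equation with singular initial data, J. Anal. Math. 68 (1996), 277--304.
\bibitem{CLL} H. Chen, P. Luo and G. Liu, Global solution and blow-up of a semilinear heat equation with logarithmic nonlinearity, J. Math. Anal. Appl. 422 (2015), 84--98.
\bibitem{CZ} Y. Chen and T. Zhang, Non-blow-up of stochastic heat equations by noise, arXiv:2609.13963.
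\bibitem{DKZ} R. C. Dalang, D. Khoshnevisan and T. Zhang, Global solutions to stochastic reaction-diffusion equations with super-linear drift and multiplicative noise, Ann. Probab. 47 (2019), 519--559.
\bibitem{DZ} G. Da Prato and J. Zabczyk, Stochastic Equations in Infinite Dimensions, 2nd ed., Cambridge University Press, 2014.
\bibitem{DMS} L. Denis, A. Matoussi and L. Stoica, $L^p$ estimates for the uniform norm of solutions of quasilinear SPDE's, Probab. Theory Related Fields 133 (2005), 437--463.
\bibitem{G} L. Gross, Logarithmic Sobolev inequalities, Amer. J. Math. 97 (1975), 1061--1083.
\bibitem{K} M. C. Kunze, Stochastic reaction-diffusion systems with H\"older continuous multiplicative noise, arXiv:1209.4821.
\bibitem{LRSV} R. Laister, J. C. Robinson, M. Sierzega and A. Vidal-L\'opez, A complete characterisation of local existence for semilinear heat equations in Lebesgue spaces, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1519--1538.
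\bibitem{LL} E. H. Lieb and M. Loss, Analysis, 2nd ed., American Mathematical Society, 2001.
\bibitem{M} C. Mueller, The critical parameter for the heat equation with a noise term to blow up in finite time, Ann. Probab. 28 (2000), 1735--1746.
\bibitem{PSZ} T. Pan, S. Shang and T. Zhang, Large deviations of stochastic heat equations with logarithmic nonlinearity, arXiv:2207.02385.
\bibitem{PR} C. Pr\'ev\^ot and M. R\"ockner, A Concise Course on Stochastic Partial Differential Equations, Lecture Notes in Math. 1905, Springer, 2007.
\bibitem{S} M. Salins, Solutions to the stochastic heat equation with polynomially growing multiplicative noise do not explode in the critical regime, Ann. Probab. 53 (2025), 223--238.
\bibitem{SWZ} S. Shang, P. Wang and T. Zhang, $L^2$-solutions to stochastic reaction-diffusion equations with superlinear drifts driven by space-time white noise, arXiv:2509.12744.
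\bibitem{SZ} S. Shang and T. Zhang, Stochastic heat equations with logarithmic nonlinearity, J. Differential Equations 313 (2022), 85--121; arXiv:1907.03948.
\bibitem{YW} T. Yamada and S. Watanabe, On the uniqueness of solutions of stochastic differential equations, J. Math. Kyoto Univ. 11 (1971), 155--167.
\end{thebibliography}

\end{document}
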